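\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\absconv}{absconv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\dbm}{d_{\mathrm{BM}}}

\begin{document}

\title[Maximal projection constant in every dimension]{Spaces with the maximal projection constant in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

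\begin{abstract}
For every $n \geq 2$ we characterize the $n$-dimensional real normed spaces with the maximal absolute projection constant. They are exactly the spaces whose dual unit ball, in a suitable position, lies between the absolutely convex hull of a finite extremal frame and a zonotope determined by this frame. Kobos obtained such a description assuming the existence of $\frac{n(n+1)}{2}$ equiangular lines in $\R^n$, which is known only for $n=2,3,7,23$. The main step is to show that every isotropic measure on $\R^n$ maximizing the mean absolute inner product has finite support. It follows that for each $n \geq 3$ there are continuum many non-isometric maximizers. We also prove that the maximal projection constant is attained by a subspace of $\ell_\infty^N$ with $N = \exp(O(\sqrt{n \log n}))$, improving the bound $2^n\binom{n+1}{2}$ of Kumar, Mohar, Mojallal and Pragada.
\end{abstract}

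\maketitle

\section{Introduction}

Let $\K=\R$ or $\K=\mathbb{C}$. For a finite-dimensional subspace $X$ of a normed space $Y$ over $\K$, the \emph{relative projection constant} $\lambda(X,Y)$ is the infimum of the norms of linear projections from $Y$ onto $X$. Its supremum over all $Y$ containing $X$ isometrically is the \emph{absolute projection constant} $\lambda(X)$. We shall use two standard facts (see Section~III.B in \cite{wojtaszczyk}): $\lambda(X)=\lambda(X,\ell_\infty^N)$ whenever $X \subseteq \ell_\infty^N$, and $\lambda(X) \leq \dbm(X,Y)\lambda(Y)$, where $\dbm$ is the Banach--Mazur distance. By the second fact and compactness, $\lambda(X)$ attains a maximum $\lambda_\K(n)$ on the class of $n$-dimensional spaces. We write $\lambda_\K(n,N)$ for the maximum over the $n$-dimensional subspaces of $\ell_\infty^N$. The aim of this paper is to describe all spaces with $\lambda(X)=\lambda_\K(n)$, with no restriction on $n \geq 2$.

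Let us first recall what is known. The problem goes back to Gr\"unbaum \cite{grunbaum}, who conjectured that $\lambda_\R(2)=\frac43$. K\"onig and Tomczak-Jaegermann \cite{kt1} stated a general upper bound for $\lambda_\K(n)$ and related it to equiangular lines. In \cite{kt2} they went on to consider two maximizers in each dimension, a subspace of $\ell_\infty$ and a subspace of $\ell_1$. Both papers depend on Proposition~3.1 of \cite{kt1}, which was disproved by Chalmers and Lewicki \cite{cl1}. Gr\"unbaum's conjecture was then proved in \cite{cl2}, and the general bound by Der\k{e}gowska and Lewandowska \cite{dl}. This bound is attained when $\K^n$ contains a \emph{maximal equiangular tight frame} (maximal ETF), that is, a system of $d$ equiangular unit vectors spanning distinct lines, where $d=\frac{n(n+1)}{2}$ for $\K=\R$ and $d=n^2$ for $\K=\mathbb{C}$.

Our starting point is a theorem of Kobos \cite[Theorem~1.2]{kobos}. Write
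$$Z(y_1,\ldots,y_N)=\{a_1y_1+\ldots+a_Ny_N : \ a_i \in \K, \ |a_i| \leq 1\}.$$
Kobos proved that if $\K^n$ contains a maximal ETF, then $\lambda(X)=\lambda_\K(n)$ holds exactly when
\begin{equation}\label{eqkobos}
\absconv\{w_1,\ldots,w_d\} \subseteq T(B_{X^*}) \subseteq \frac{n}{d\lambda_\K(n)}Z(w_1,\ldots,w_d)
\end{equation}
for some maximal ETF $w_1,\ldots,w_d$ and some linear map $T$. He deduced that, among these cases, the maximizer is unique only in $\R^2$.

The strength of his hypothesis depends on the field. Over $\mathbb{C}$, its validity for all $n$ is Zauner's conjecture, a proof of which has recently been announced by Radchenko and Wheeler (see the account in \cite{varadarajan}; we do not use this result). Over $\R$ the hypothesis is known to hold only for $n=2,3,7,23$, and for $n>3$ it fails unless $n+2$ is the square of an odd integer \cite{ls}. Thus \eqref{eqkobos} says nothing about almost all real dimensions.

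For general $n$, even the existence of one polyhedral maximizer was settled only recently. It was claimed by Basso \cite{basso}, who later reported a gap in the proof. Kumar, Mohar, Mojallal and Pragada \cite{kmmp} established it by showing that
\begin{equation}\label{eqkmmp}
\lambda_\R(n,N)=\lambda_\R(n) \qquad \text{for } N \geq 2^n\binom{n+1}{2}.
\end{equation}
Their argument produces one finite extremal configuration. A characterization of all maximizers requires control of every extremal configuration, including the possibly continuous ones arising from non-polyhedral norms.

To state our results, we recall the formula (see \cite[Theorem~2.2]{cl1} and \cite[Appendix~A]{fs})
\begin{equation}\label{formula}
\lambda_\K(n)=\sup \sum_{i,j=1}^N t_it_j|\ip{u_i}{u_j}|.
\end{equation}
Here $N$ is arbitrary, the numbers $t_i \geq 0$ satisfy $\sum t_i^2=1$, and the vectors $u_i \in \K^n$ satisfy $\sum u_iu_i^*=\id_n$. We call a Borel probability measure $\mu$ on $\K^n$ \emph{isotropic} if $\int xx^*\,d\mu(x)=\id_n$, and we put
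$$I(\mu)=\iint |\ip{x}{y}|\,d\mu(x)\,d\mu(y).$$
It follows from \eqref{formula} that $I(\mu) \leq \lambda_\K(n)$ for every isotropic $\mu$ (Lemma~\ref{lembound}). If equality holds, we say that $\mu$ is \emph{extremal} and associate with it the operator
$$A_\mu=\iint \sgn\ip{x}{y}\, yx^*\,d\mu(x)\,d\mu(y),$$
where $\sgn z=z/|z|$ for $z \neq 0$ and $\sgn 0=0$. Our first theorem describes the equality case over the reals. Let
$$M(n)=8(n+1)^3\, 4^{\sqrt{n\ln(n+1)}}.$$

\begin{thm}\label{thmfinite}
Let $n \geq 2$ and let $\mu$ be an extremal measure on $\R^n$. Then:
\begin{enumerate}
\item The support of $\mu$ is finite and is contained in at most $6^n$ lines through the origin.
\item The support of $\mu$ contains the support of an extremal measure with at most $M(n)$ atoms.
\item The operator $A_\mu$ is positive definite, and for all $x,y \in \supp\mu$ we have $\ip{A_\mu x}{x}=\tr A_\mu=\lambda_\R(n)$ and $\ip{x}{y} \neq 0$.
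\end{enumerate}
\end{thm}

By (3), the support lies on an ellipsoid. This property takes over the role of the equal norm condition from Proposition~3.1 of \cite{kt1}. It also shows that two distinct parallel atoms are opposite. Moving the mass of $-x$ to $x$ changes none of the objects we consider, so it is natural to make the following definition. An \emph{extremal frame} in $\R^n$ is a system of pairwise non-parallel vectors $x_1,\ldots,x_N$ with weights $p_1,\ldots,p_N>0$ such that
$$\sum_{i=1}^N p_i=1, \qquad \sum_{i=1}^N p_ix_ix_i^*=\id_n, \qquad \sum_{i,j=1}^N p_ip_j|\ip{x_i}{x_j}|=\lambda_\R(n).$$
Our main result removes the equiangularity hypothesis from the theorem of Kobos.

\begin{thm}\label{thmchar}
Let $n \geq 2$ and let $X=(\R^n,\|\cdot\|_X)$ be a normed space. Then $\lambda(X)=\lambda_\R(n)$ if and only if there exist an extremal frame $(x_i,p_i)_{i=1}^N$ with $N \leq 6^n$ and an invertible linear map $T:\R^n \to \R^n$ such that
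\begin{equation}\label{eqmain}
\absconv\{x_1,\ldots,x_N\} \subseteq T(B_{X^*}) \subseteq A^{-1}Z(p_1x_1,\ldots,p_Nx_N),
\end{equation}
where $A=\sum_{i,j=1}^N p_ip_j\sgn\ip{x_i}{x_j}\,x_jx_i^*$.
\end{thm}

When a maximal ETF exists, \eqref{eqmain} reduces to \eqref{eqkobos} (Remark~\ref{remetf}). A version with measures in place of frames holds over both fields (Theorem~\ref{thmmeasure}).

We draw two consequences. First, the threshold in \eqref{eqkmmp} can be lowered to the subexponential quantity $M(n)$, and every dimension has a maximizer inside some $\ell_1^N$ (Corollary~\ref{corstab}). Second, the plane is the only real dimension $n \geq 2$ with a unique maximizer (Corollary~\ref{coruniq}). We do not list the extremal frames explicitly. Doing so would determine $\lambda_\R(n)$, which is open already for $n=4$; see \cite{dl2} for conjectures. We also do not decide whether the threshold in \eqref{eqkmmp} can be taken to be $O(n^2)$, as asked in \cite{kmmp}.

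Section~\ref{seceq} contains the first order conditions for extremality. For frames of a fixed size, the operator $A_\mu$ and the identities it satisfies on the support also appear in \cite{kmmp}. Theorem~\ref{thmfinite} is proved in Section~\ref{secfinite}. There we borrow from \cite{kmmp} the observation that mass can be redistributed without loss within a set of vectors with non-negative inner products. We combine it with the semidefiniteness of the second variation on the support, a familiar tool in energy minimization (see \cite{bgmpv}, and \cite{park} for replacement by finite measures), and with a Ramsey-type estimate. The characterization is proved in Section~\ref{secchar}; the two bodies in \eqref{eqmain} are modelled on those in \cite{kt2} and \cite{kobos}. Section~\ref{secuniq} deals with uniqueness.

Throughout, $\|\cdot\|$ is the Euclidean norm and the inner product is linear in the first variable. We regard $B_{X^*}$ as a subset of $\K^n$, so that $\|v\|_X=\max_{y \in B_{X^*}}|\ip{v}{y}|$. For a probability measure $\mu$ with a finite first moment we put
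\begin{gather*}
h_\mu(v)=\int|\ip{v}{y}|\,d\mu(y), \\
Z(\mu)=\Big\{\int\sigma(y)y\,d\mu(y) : \ \sigma:\K^n \to \K \text{ Borel}, \ |\sigma| \leq 1\Big\}.
\end{gather*}
The set $Z(\mu)$ is compact and absolutely convex. The maximum of $\re\ip{v}{z}$ over $z \in Z(\mu)$ equals $h_\mu(v)$ and is attained for $\sigma(y)=\sgn\ip{v}{y}$. Consequently,
\begin{equation}\label{eqsupport}
z \in Z(\mu) \iff \re\ip{v}{z} \leq h_\mu(v) \ \text{ for all } v \in \K^n.
\end{equation}
If $\mu=\sum p_i\delta_{x_i}$, then $Z(\mu)=Z(p_1x_1,\ldots,p_Nx_N)$. The notation $I(\nu)$ will also be used for signed measures.

\section{Equality conditions for isotropic measures}\label{seceq}

In this section the field is arbitrary and $\lambda=\lambda_\K(n)$. We first extend the estimate contained in \eqref{formula} to measures and check that it is strict in lower dimensions.

\begin{lem}\label{lembound}
Let $1 \leq m \leq n$ and let $\mu$ be an isotropic measure on $\K^m$. Then $I(\mu) \leq \lambda$, and the inequality is strict if $m<n$.
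\end{lem}

\begin{proof}
Let $m=n$. If $\mu=\sum_{i=1}^N p_i\delta_{x_i}$, apply \eqref{formula} with $t_i=\sqrt{p_i}$ and $u_i=t_ix_i$. In general, choose Borel maps $g_k:\K^n \to \K^n$ with finitely many values that converge to the identity map in $L_2(\mu)$. Then $C_k=\int g_kg_k^*\,d\mu \to \id_n$, so the maps $C_k^{-1/2}g_k$ also converge to the identity in $L_2(\mu)$. The images $\mu_k$ of $\mu$ under these maps are isotropic and finitely supported, and $I(\mu_k) \to I(\mu)$ by the Cauchy--Schwarz inequality.

For $m<n$ it now suffices to construct an isotropic measure $\mu'$ on $\K^{m+1}$ with $I(\mu')>I(\mu)$. Let $x$ have law $\mu$ and let $R>1$. Let $\xi$ be independent of $x$, equal to each of $\pm R$ with probability $\frac{1}{2R^2}$ and to $0$ otherwise. The law $\mu'$ of $(x,\xi)$ is isotropic. If $(y,\eta)$ is an independent copy of $(x,\xi)$, then the symmetry of $\xi\eta$ gives
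$$I(\mu')=\E\,\frac{|\ip{x}{y}+\xi\eta|+|\ip{x}{y}-\xi\eta|}{2} \geq \E\max\{|\ip{x}{y}|,|\xi\eta|\}.$$
The right-hand side exceeds $I(\mu)$ once $R$ is so large that $|\ip{x}{y}|<R^2$ with positive probability.
\end{proof}

The next lemma gives an inequality valid on the whole space, and not only on the support. This is what makes the point $z$ in part (2) unique, a fact on which both of our theorems rely.

\begin{lem}\label{lemfirst}
Let $\mu$ be an extremal measure on $\K^n$ and let $A=A_\mu$.
\begin{enumerate}
\item The operator $A$ is positive definite, $\tr A=\lambda$, and
\begin{equation}\label{eqmajor}
2h_\mu(v) \leq \lambda+\ip{Av}{v} \qquad \text{for all } v \in \K^n.
\end{equation}
\item The set $\Gamma_\mu$ of points of equality in \eqref{eqmajor} contains $\supp\mu$. If $x \in \Gamma_\mu$, then $h_\mu(x)=\ip{Ax}{x}=\lambda$, the vector $Ax$ is the only $z \in Z(\mu)$ with $\re\ip{x}{z}=h_\mu(x)$, and
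\begin{equation}\label{eqgrad}
Ax=\int\sgn\ip{x}{y}\,y\,d\mu(y).
\end{equation}
\item If $\mu'$ is extremal and $\supp\mu' \subseteq \supp\mu$, then $\supp\mu \subseteq \Gamma_{\mu'}$ and $A_{\mu'}=A$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct an operator $A$ satisfying (1) and (2), and then identify it with $A_\mu$. For a positive semidefinite matrix $C$, let $\psi(C)$ be the supremum of $\int h_\mu\,d\rho$ over all probability measures $\rho$ with $\int xx^*\,d\rho=C$. Since $h_\mu(x) \leq \|x\|$, the function $\psi$ is finite. Taking mixtures and dilations of measures, we see that $\psi$ is concave and $\psi(t^2C)=t\psi(C)$ for $t>0$.

If $\rho$ is isotropic, then by Lemma~\ref{lembound} the function $s \mapsto I((1-s)\mu+s\rho)$ on $[0,1]$ is maximal at $0$. Its derivative there is $2(\int h_\mu\,d\rho-\lambda)$, and so $\psi(\id_n)=\lambda$. A concave function has a supergradient at each interior point of its domain. Hence there is a self-adjoint $A$ such that
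$$\psi(C) \leq \lambda+\tfrac12\tr\big(A(C-\id_n)\big)$$
for all positive semidefinite $C$. For $C=t^2\id_n$ this reads $t\lambda \leq \lambda+\frac12(t^2-1)\tr A$, with equality at $t=1$. Differentiating, we get $\tr A=\lambda$. Taking $C=vv^*$ and $\rho=\delta_v$ now gives \eqref{eqmajor}. In particular,
\begin{equation}\label{eqscale}
\lambda+t^2\ip{Av}{v}-2th_\mu(v) \geq 0 \qquad \text{for all } t>0.
\end{equation}
As $h_\mu(v)>0$ for $v \neq 0$, the operator $A$ is positive definite.

Both sides of \eqref{eqmajor} are continuous and have $\mu$-integral $2\lambda$, so $\supp\mu \subseteq \Gamma_\mu$. Let $x \in \Gamma_\mu$. For $v=x$, the left-hand side of \eqref{eqscale} has the minimum $0$ at $t=1$, whence $\ip{Ax}{x}=h_\mu(x)=\lambda$. Suppose that $z \in Z(\mu)$ and $\re\ip{x}{z}=h_\mu(x)$. By \eqref{eqsupport} and \eqref{eqmajor}, the function
$$v \mapsto \lambda+\ip{Av}{v}-2\re\ip{v}{z}$$
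is non-negative. It vanishes at $x$, so its gradient vanishes there too, which means that $z=Ax$. The right-hand side of \eqref{eqgrad} is such a point $z$, and \eqref{eqgrad} follows. Finally, $A=\int (Ax)x^*\,d\mu(x)=A_\mu$ by isotropy and \eqref{eqgrad}.

To prove (3), note that $\int h_{\mu'}\,d\mu=\int h_\mu\,d\mu'=\lambda$. Thus both sides of \eqref{eqmajor}, written for $\mu'$, have $\mu$-integral $2\lambda$, and so $\supp\mu \subseteq \Gamma_{\mu'}$. Using \eqref{eqgrad} first for $\mu'$ and then for $\mu$, we obtain
\begin{align*}
A_{\mu'}=\int (A_{\mu'}x)x^*\,d\mu(x)&=\iint\sgn\ip{x}{y}\,yx^*\,d\mu'(y)\,d\mu(x) \\
&=\int y(Ay)^*\,d\mu'(y)=A. \qedhere
\end{align*}
\end{proof}

\section{Finiteness of extremal measures in the real case}\label{secfinite}

In this section $\K=\R$, $\lambda=\lambda_\R(n)$ and $d=\frac{n(n+1)}{2}$. We call a set of vectors \emph{acute} if all inner products between its elements are non-negative. For a signed measure $\nu$ on a finite acute set we have
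\begin{equation}\label{eqacute}
I(\nu)=\Big\|\int x\,d\nu(x)\Big\|^2 \geq 0.
\end{equation}
Splitting $\R^n$ into orthants shows that a set with no acute subset of cardinality $d+1$ has at most $2^nd$ elements. This is the origin of the bound \eqref{eqkmmp}. We obtain a better estimate by weighting the vectors according to their correlation with a Gaussian vector, in the spirit of the rounding method of Karger, Motwani and Sudan \cite{kms}.

\begin{lem}\label{lemramsey}
Let $x_1,\ldots,x_N \in \R^n$ be distinct non-zero vectors, no $d+1$ of which form an acute set. Then $N \leq M(n)$.
\end{lem}

\begin{proof}
Write $i \sim j$ if $\ip{x_i}{x_j}<0$. This graph has independence number at most $d$. By the Motzkin--Straus theorem \cite{ms}, applied to its complement, all non-negative numbers $w_1,\ldots,w_N$ satisfy
\begin{equation}\label{eqms}
\Big(\sum_{i} w_i\Big)^2 \leq d\Big(\sum_{i} w_i^2+\sum_{(i,j):\, i \sim j}w_iw_j\Big),
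\end{equation}
where the last sum runs over ordered pairs. Put $L=\ln(n+1)$ and $m=\lceil\sqrt{nL}+2L\rceil$. Let $g$ be a standard Gaussian vector in $\R^n$ and take
$$w_i=\max\Big\{\frac{\ip{g}{x_i}}{\|x_i\|},\,0\Big\}^{2m}, \qquad W=\sum_{i=1}^N w_i.$$
Then $a=\E w_i=\frac12(2m-1)!!$ and $b=\E w_i^2=\frac12(4m-1)!!$.

If $i \sim j$, the Gaussian variables defining $w_i$ and $w_j$ can be written as $\xi$ and $t\xi+\sqrt{1-t^2}\,\eta$, where $t<0$ and $\xi,\eta$ are independent standard Gaussians. For fixed $\eta$, the weight $w_i$ is non-decreasing in $\xi$ and $w_j$ is non-increasing in $\xi$. Chebyshev's association inequality therefore gives $\E w_iw_j \leq a^2$, and \eqref{eqms} yields
\begin{equation}\label{equpper}
\E W^2 \leq d(Nb+N^2a^2).
\end{equation}

On the other hand, $W$ is the product of $\|g\|^{2m}$ and a function of $g/\|g\|$, and these two factors are independent. Applying the Cauchy--Schwarz inequality to the second factor, we get $\E W^2 \geq \kappa(\E W)^2=\kappa N^2a^2$, where
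$$\kappa=\frac{\E\|g\|^{4m}}{(\E\|g\|^{2m})^2}=\prod_{j=0}^{m-1}\Big(1+\frac{2m}{n+2j}\Big).$$
The function $u \mapsto \ln(1+2m/u)$ is convex and decreasing, and $\ln(1+s) \geq \frac{2s}{2+s}$ for $s \geq 0$. Since $m(m-2L) \geq nL$, it follows that
$$\ln\kappa \geq m\ln\Big(1+\frac{2m}{n+m}\Big) \geq \frac{2m^2}{n+2m} \geq 2L.$$
Hence $\kappa \geq (n+1)^2 \geq 2d$. Comparing this with \eqref{equpper}, we conclude that
$$N \leq \frac{b}{a^2}=2\prod_{j=1}^m\frac{(4j-1)(4j-3)}{(2j-1)^2} \leq 2\cdot 4^m \leq 8(n+1)^{2\ln 4}\,4^{\sqrt{nL}}.$$
As $2\ln 4<3$, the proof is complete.
\end{proof}

Let now $\mu$ be an extremal measure on $\R^n$ and let $\Omega=\supp\mu$. Denote by $\mathcal{Q}$ the space of restrictions to $\Omega$ of quadratic forms, so that $\dim\mathcal{Q} \leq d$. By Lemma~\ref{lemfirst}, the set $\Omega$ is compact, $0 \notin \Omega$, and $\mathcal{Q}$ contains the constants. A finite signed measure $\nu$ on $\Omega$ will be called \emph{balanced} if it annihilates $\mathcal{Q}$. In this case $\nu(\Omega)=0$, and since $h_\mu=\lambda$ on $\Omega$, we have
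\begin{equation}\label{eqsecond}
I(\mu+s\nu)=\lambda+s^2I(\nu) \qquad \text{for } s \in \R.
\end{equation}
Moreover, $\mu+s\nu$ is an isotropic probability measure whenever it is non-negative.

\begin{lem}\label{lemkernel}
There is a continuous positive semidefinite kernel $G:\Omega\times\Omega \to \R$ such that $\iint G\,d\nu\,d\nu=-I(\nu)$ for every balanced $\nu$.
\end{lem}

\begin{proof}
Let $q_1,\ldots,q_r$ be a basis of $\mathcal{Q}$ which is orthonormal in $L_2(\mu)$. For any finite signed measure $\nu$ on $\Omega$, the measure
$$\widetilde\nu=\nu-\sum_{k=1}^r\Big(\int q_k\,d\nu\Big)q_k\mu$$
is balanced, and $\widetilde\nu=\nu$ if $\nu$ is balanced. Put $g_k(x)=\int|\ip{x}{y}|q_k(y)\,d\mu(y)$ and $c_{kl}=\int g_kq_l\,d\mu$, and define
$$G(x,y)=-|\ip{x}{y}|+\sum_{k}\big(q_k(x)g_k(y)+g_k(x)q_k(y)\big)-\sum_{k,l}c_{kl}q_k(x)q_l(y).$$
This kernel is continuous and symmetric. Expanding $I(\widetilde\nu)$ shows that $\iint G\,d\nu\,d\nu=-I(\widetilde\nu)$ for every $\nu$.

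If $\nu$ has a bounded density with respect to $\mu$, then $\mu+s\widetilde\nu \geq 0$ for small $s>0$. By \eqref{eqsecond} and Lemma~\ref{lembound} we get $\iint G\,d\nu\,d\nu \geq 0$. Given $\nu=\sum_{i=1}^N a_i\delta_{x_i}$ with $x_i \in \Omega$, replace each $\delta_{x_i}$ by the normalized restriction of $\mu$ to the ball of radius $\varepsilon$ around $x_i$. Letting $\varepsilon \to 0$, we obtain $\sum_{i,j}a_ia_jG(x_i,x_j) \geq 0$.
\end{proof}

The last lemma is needed only for the explicit bound $6^n$.

\begin{lem}\label{lemsplit}
Let $E \subseteq \R^n$ be a finite set of non-zero, pairwise non-parallel vectors. Let $\Sigma$ be a family of functions $E \to \{-1,1\}$ which separates the points of $E$ and contains the constant function $1$. Suppose that for every $\sigma \in \Sigma$ and every linear functional $f$, the product $\sigma f$ agrees on $E$ with a quadratic form. Then $|E| \leq 4^{\sqrt d}$.
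\end{lem}

\begin{proof}
For a non-empty $F \subseteq E$, let $q(F) \in [1,d]$ be the dimension of the space of restrictions of quadratic forms to $F$. The function $\varphi(s)=4^{\sqrt s}$ is increasing and convex on $[1,\infty)$. We prove by induction on $|F|$ that $|F| \leq \varphi(q(F))$. This is clear for $|F|=1$.

If $|F|>1$, then some $\sigma \in \Sigma$ splits $F$ into two non-empty level sets $F_1$ and $F_2$. Put $q_i=q(F_i)$, label the sets so that $q_1 \geq q_2$, and let $k=\dim\lin F_2$. With a suitable choice of sign, $\frac12(f \pm \sigma f)$ equals $f$ on $F_2$ and vanishes on $F_1$. As $f$ runs over the linear functionals, we obtain a $k$-dimensional space of restrictions of quadratic forms to $F$, all vanishing on $F_1$. Hence $q(F) \geq q_1+k$. Since $|F_1| \leq \varphi(q_1)$, it suffices to show that
$$\varphi(q_1+k)-\varphi(q_1) \geq |F_2|.$$
If $k=1$, then $|F_2|=1$, while the left-hand side is at least $\varphi(2)-\varphi(1)>1$. If $k \geq 2$, then $q_2 \leq \frac{k(k+1)}{2} \leq (k-\frac14)^2$, and so $q_2+k \geq (\sqrt{q_2}+\frac12)^2$. Thus $\varphi(q_2+k) \geq 2\varphi(q_2)$. By convexity and the induction hypothesis,
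\[
\varphi(q_1+k)-\varphi(q_1) \geq \varphi(q_2+k)-\varphi(q_2) \geq \varphi(q_2) \geq |F_2|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfinite}]
We begin with (2). Let $G$ be the kernel from Lemma~\ref{lemkernel} and let
$$\mathcal{F}=\mathcal{Q}+\lin\{G(\cdot,y) : \ y \in \Omega\}.$$
We claim that $\dim\mathcal{F} \leq M(n)$. If $\dim\mathcal{F} \geq N$, there are points $x_1,\ldots,x_N \in \Omega$ whose evaluation functionals are linearly independent on $\mathcal{F}$. Suppose that $d+1$ of them form an acute set. Since $\dim\mathcal{Q} \leq d$, this set carries a non-zero balanced measure $\nu$. By \eqref{eqacute} we have $\iint G\,d\nu\,d\nu=-I(\nu) \leq 0$. As $G$ is positive semidefinite, this integral is zero, and the Cauchy--Schwarz inequality gives $\int G(x,y)\,d\nu(x)=0$ for every $y \in \Omega$. So $\nu$ annihilates $\mathcal{F}$, contrary to the choice of the points. The claim now follows from Lemma~\ref{lemramsey}.

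Let $1,f_2,\ldots,f_D$ be a basis of $\mathcal{F}$. The $\mu$-integral of the continuous map $(f_2,\ldots,f_D):\Omega \to \R^{D-1}$ lies in the convex hull of its compact image. By Carath\'eodory's theorem, there is a probability measure $\mu'$ on $\Omega$ with at most $D \leq M(n)$ atoms such that $\nu=\mu'-\mu$ annihilates $\mathcal{F}$. Then $\nu$ is balanced and $I(\nu)=-\iint G\,d\nu\,d\nu=0$. By \eqref{eqsecond}, the measure $\mu'$ is extremal. This proves (2).

Next we show that $\Omega$ itself is finite. Write $A=A_\mu$. By Lemma~\ref{lemfirst}(3) we have $\Omega \subseteq \Gamma_{\mu'}$ and $A_{\mu'}=A$. Part (2) of the same lemma, applied to $\mu'$, shows that $Ax$ is an exposed point of $Z(\mu')$ for every $x \in \Omega$. Since $Z(\mu')$ is a polytope and $A$ is invertible, $\Omega$ is finite.

Replacing some atoms by their negatives does not affect the remaining assertions. We may thus assume that $\mu=\sum_{i=1}^N p_i\delta_{x_i}$, where $p_i>0$ and the vectors $x_i$ are pairwise non-parallel and have non-negative first coordinates. Put $\sigma_i(y)=\sgn\ip{x_i}{y}$. Then \eqref{eqgrad} becomes
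\begin{equation}\label{eqdiscrete}
Ay=\sum_{i=1}^N p_i\sigma_i(y)x_i \qquad \text{for } y \in \Omega.
\end{equation}
If $\ip{x_i}{y}=0$ for some $i$ and some $y \in \Omega$, then $Ay+p_ix_i$ belongs to $Z(\mu)$ and has the same inner product with $y$ as $Ay$. This contradicts the uniqueness in Lemma~\ref{lemfirst}(2). The other statements of (3) are contained in that lemma.

It remains to estimate $N$. The set $\Omega$ is covered by $2^{n-1}$ closed orthants. Let $E \neq \emptyset$ be its intersection with one of them; this is an acute set. We check that the restrictions of $\sigma_1,\ldots,\sigma_N$ to $E$ satisfy the assumptions of Lemma~\ref{lemsplit}. They take the values $\pm1$ by (3), they separate points by \eqref{eqdiscrete}, and $\sigma_i=1$ on $E$ when $x_i \in E$. Let $\nu$ be a balanced measure on $E$. By \eqref{eqacute}, \eqref{eqsecond} and Lemma~\ref{lembound}, for small $s>0$ the measure $\mu+s\nu$ is extremal and has support $\Omega$. By Lemma~\ref{lemfirst}(3), its operator is $A$. Subtracting the identities \eqref{eqgrad} for $\mu+s\nu$ and for $\mu$ at the point $x_i$, we get
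$$\int\sigma_i(y)\,y\,d\nu(y)=0 \qquad \text{for } 1 \leq i \leq N.$$
Thus, for a linear functional $f$, every signed measure on $E$ which annihilates the quadratic forms also annihilates $\sigma_if$. By linear duality, $\sigma_if$ agrees on $E$ with a quadratic form. Lemma~\ref{lemsplit} and the inequality $2\sqrt d \leq \sqrt2\,(n+\frac12)$ now give
\[
N \leq 2^{n-1}4^{\sqrt d} \leq 2^{(1+\sqrt2)n}<6^n. \qedhere
\]
\end{proof}

\section{Characterization of the maximizers in an arbitrary dimension}\label{secchar}

The following lemma is a geometric form of the classical trace duality between the $L_\infty$-factorization norm and the $1$-summing norm, combined with Pietsch's domination theorem (see \cite{tomczak}). It plays the role of the Chalmers--Metcalf operator in \cite{kobos}. Since it applies to all norms, no separate limiting argument will be needed in the non-polyhedral case. We include a proof for completeness.

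\begin{lem}\label{lemdual}
Let $X=(\K^n,\|\cdot\|_X)$ be a normed space and let $B=B_{X^*}$. Then $\lambda(X)$ is the maximum of $\re\tr S$ over all pairs $(\mu,S)$, where $\mu$ is a probability measure on $B$ and $S:\K^n \to \K^n$ is a linear map with $S(B) \subseteq Z(\mu)$.
\end{lem}

\begin{proof}
Every admissible pair satisfies $S(B) \subseteq Z(\mu) \subseteq B$. Together with \eqref{eqsupport}, this shows that the admissible pairs form a compact set, with the weak* topology on measures. So the maximum exists, and we denote it by $\Lambda(B)$. An invertible linear map $T$ takes a pair $(\mu,S)$ admissible for $B$ to the pair $(T_\#\mu,TST^{-1})$ admissible for $T(B)$. Hence $\Lambda(T(B))=\Lambda(B)$. If $B \subseteq B' \subseteq cB$, then $(\mu,S/c)$ is admissible for $B'$, so $\Lambda(B) \leq c\Lambda(B')$. Therefore $\Lambda$, like $\lambda$, is continuous with respect to $\dbm$, and we may assume that $B=\absconv\{f_1,\ldots,f_N\}$.

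The map $Jv=(\ip{v}{f_k})_{k=1}^N$ embeds $X$ isometrically into $\ell_\infty^N$. The projections onto $J(X)$ are the maps $a \mapsto J(\sum_k a_kv_k)$ with $\sum_k v_kf_k^*=\id_n$. The norm of such a projection is
$$\max_{1 \leq j \leq N}\sum_{k=1}^N|\ip{v_k}{f_j}|=\max_{y \in B}\sum_{k=1}^N|\ip{v_k}{y}|=\max_\mu\sum_{k=1}^N h_\mu(v_k),$$
where $\mu$ runs over the compact convex set of probability measures on $B$. The last sum is continuous and convex in $(v_k)$, and continuous and affine in $\mu$. By the minimax theorem \cite{sion}, $\lambda(X)=\max_\mu r_\mu(\id_n)$, where
$$r_\mu(U)=\inf\Big\{\sum_{k=1}^N h_\mu(v_k) : \ \sum_{k=1}^N v_kf_k^*=U\Big\}$$
is a seminorm on the space of $n\times n$ matrices. By the Hahn--Banach theorem, $r_\mu(\id_n)$ is the maximum of $\re\tr S$ over all $S$ such that $\re\tr(S^*U) \leq r_\mu(U)$ for every $U$. Since $\tr(S^*vf_k^*)=\ip{v}{Sf_k}$, this condition says that $\re\ip{v}{Sf_k} \leq h_\mu(v)$ for all $v$ and $k$. By \eqref{eqsupport}, it is equivalent to $S(B) \subseteq Z(\mu)$.
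\end{proof}

\begin{thm}\label{thmmeasure}
Let $n \geq 2$ and let $X=(\K^n,\|\cdot\|_X)$ be a real or complex normed space. Then $\lambda(X)=\lambda_\K(n)$ if and only if there exist an extremal measure $\mu$ on $\K^n$ and an invertible linear map $T$ such that
$$\supp\mu \subseteq T(B_{X^*}) \subseteq A_\mu^{-1}Z(\mu).$$
In particular, extremal measures exist in every dimension.
\end{thm}

\begin{proof}
If the inclusions hold, then the pair $(\mu,A_\mu)$ is admissible for $T(B_{X^*})$, which is the dual ball of a space isometric to $X$. Lemmas~\ref{lemdual} and~\ref{lemfirst} give $\lambda(X) \geq \tr A_\mu=\lambda_\K(n)$.

Conversely, let $\lambda(X)=\lambda_\K(n)$ and let $(\mu,S)$ attain the maximum in Lemma~\ref{lemdual} for $B=B_{X^*}$. Put $V=\lin\supp\mu$ and $m=\dim V$. The range of $S$ is contained in $V$ and $S \neq 0$, so $m \geq 1$. Applying a suitable invertible map $T$ to $B$, $\mu$ and $S$, as in the previous proof, we may assume that $V=\K^m\times\{0\}$ and that $\mu$ is isotropic on $V$. Then $P=\int xx^*\,d\mu$ is the orthogonal projection onto $V$, and $PS=S$. Hence
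$$\lambda_\K(n)=\re\tr(PS)=\int\re\ip{x}{Sx}\,d\mu(x) \leq \int h_\mu(x)\,d\mu(x)=I(\mu),$$
where the inequality holds pointwise on $B$, because $Sx \in Z(\mu)$. By Lemma~\ref{lembound}, we have $m=n$ and $\mu$ is extremal. Moreover, $\re\ip{x}{Sx}=h_\mu(x)$ for all $x \in \supp\mu$. Lemma~\ref{lemfirst}(2) now yields $Sx=A_\mu x$ on $\supp\mu$. This set spans $\K^n$, so $S=A_\mu$. Therefore $\supp\mu \subseteq B \subseteq A_\mu^{-1}Z(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmchar}]
An extremal frame defines an extremal measure $\mu=\sum p_i\delta_{x_i}$ with $A_\mu=A$ and $Z(\mu)=Z(p_1x_1,\ldots,p_Nx_N)$. Thus \eqref{eqmain} is sufficient by Theorem~\ref{thmmeasure}.

Conversely, let $\lambda(X)=\lambda_\R(n)$ and take $\mu$ and $T$ from Theorem~\ref{thmmeasure}. By Theorem~\ref{thmfinite}, merging the opposite atoms of $\mu$ produces an extremal frame with at most $6^n$ vectors. This operation preserves $A_\mu$, $Z(\mu)$ and the absolutely convex hull of the support, and \eqref{eqmain} follows.
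\end{proof}

\begin{remark}\label{remetf}
Suppose that $\R^n$ contains a maximal ETF. The equality conditions in \cite[Theorem~1.1]{kobos}, applied with $t_i=\sqrt{p_i}$ and $u_i=t_ix_i$, say that the extremal frames are exactly the systems $x_i=\sqrt n\,w_i$, $p_i=\frac1d$, where $w_1,\ldots,w_d$ is a maximal ETF. The matrices $w_iw_i^*$ form a basis of the space of symmetric matrices, so the identities $\ip{Ax_i}{x_i}=\lambda_\R(n)$ force $A=\frac{\lambda_\R(n)}{n}\id_n$. After division by $\sqrt n$, the inclusions \eqref{eqmain} become \eqref{eqkobos}.
\end{remark}

For an extremal frame $(x_i,p_i)_{i=1}^N$, let us write
\begin{equation}\label{eqends}
B_0=\absconv\{x_1,\ldots,x_N\}, \qquad B_1=A^{-1}Z(p_1x_1,\ldots,p_Nx_N).
\end{equation}
By \eqref{eqgrad} we always have $B_0 \subseteq B_1$. Hence the spaces $X_0$ and $X_1$ with these dual unit balls both have the maximal projection constant. This leads to the following improvement of \eqref{eqkmmp}.

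\begin{cor}\label{corstab}
Let $n \geq 2$. For every integer $N \geq 8(n+1)^3\,4^{\sqrt{n\ln(n+1)}}$ we have $\lambda_\R(n,N)=\lambda_\R(n)$. Moreover, $\ell_1^N$ has an $n$-dimensional subspace with absolute projection constant $\lambda_\R(n)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thmmeasure} and Theorem~\ref{thmfinite}(2), there is an extremal frame with at most $M(n) \leq N$ vectors. The norms of the corresponding spaces $X_0$ and $X_1$ are $\max_i|\ip{v}{x_i}|$ and $\sum_i p_i|\ip{v}{A^{-1}x_i}|$. So $X_0$ embeds isometrically into $\ell_\infty^N$ and $X_1$ into $\ell_1^N$.
\end{proof}

\section{Non-uniqueness of spaces with the maximal projection constant}\label{secuniq}

Kobos \cite[Corollary~5.2]{kobos} proved that the plane with a regular hexagon as its unit ball is, up to isometry, the only maximizer in $\R^2$. He also proved that uniqueness fails in all other dimensions admitting a maximal ETF. We can now settle the remaining real dimensions. The interpolation step below follows \cite[Lemma~5.1]{kobos}, while the two endpoints are distinguished by counting vertices.

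\begin{cor}\label{coruniq}
For every $n \geq 3$ there are continuum many pairwise non-isometric $n$-dimensional real normed spaces $X$ with $\lambda(X)=\lambda_\R(n)$. Consequently, for $n \geq 2$ the real maximizer is unique up to isometry if and only if $n=2$.
\end{cor}

\begin{proof}
Fix an extremal frame $(x_i,p_i)_{i=1}^N$, ordered so that $x_1,\ldots,x_n$ are linearly independent, and let $B_0,B_1$ be as in \eqref{eqends}. The polytope $B_0$ has at most $2N$ vertices. The vertices of $B_1$ correspond bijectively to the open regions into which the distinct hyperplanes $x_1^\perp,\ldots,x_N^\perp$ divide $\R^n$. The first $n$ hyperplanes give $2^n$ regions, and each further one cuts at least one pair of opposite regions. Hence $B_1$ has at least
$$2^n+2(N-n)>2N$$
vertices, as $n \geq 3$. Thus $X_0$ and $X_1$ are not isometric.

For $s \in [0,1]$, let $X_s$ be the space with the dual unit ball $(1-s)B_0+sB_1$. This body lies between $B_0$ and $B_1$, so $\lambda(X_s)=\lambda_\R(n)$ by Theorem~\ref{thmchar}. It depends continuously on $s$ in the Hausdorff metric, and therefore the function $s \mapsto \dbm(X_s,X_0)$ is continuous. This function equals $1$ at $s=0$ and exceeds $1$ at $s=1$, so it takes continuum many values. Spaces at different distances from $X_0$ are not isometric, which completes the proof.
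\end{proof}

\begin{thebibliography}{99}

\bibitem{basso} G. Basso, \emph{Computation of maximal projection constants}, J. Funct. Anal. \textbf{277} (2019), 3560--3585; corrigendum, 2024.

\bibitem{bgmpv} D. Bilyk, A. Glazyrin, R. Matzke, J. Park, O. Vlasiuk, \emph{Energy on spheres and discreteness of minimizing measures}, arXiv:1908.10354.

\bibitem{cl1} B. L. Chalmers, G. Lewicki, \emph{Three-dimensional subspace of $\ell_\infty^{(5)}$ with maximal projection constant}, J. Funct. Anal. \textbf{257} (2009), 553--592.

\bibitem{cl2} B. L. Chalmers, G. Lewicki, \emph{A proof of the Gr\"unbaum conjecture}, Studia Math. \textbf{200} (2010), 103--129.

\bibitem{dl} B. Der\k{e}gowska, B. Lewandowska, \emph{A simple proof of the Gr\"unbaum conjecture}, J. Funct. Anal. \textbf{285} (2023), 109950.

\bibitem{dl2} B. Der\k{e}gowska, B. Lewandowska, \emph{Maximal projection constants and extremal vector configurations: some conjectures and examples}, arXiv:2608.08695.

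\bibitem{fs} S. Foucart, L. Skrzypek, \emph{On maximal relative projection constants}, J. Math. Anal. Appl. \textbf{447} (2017), 309--328.

\bibitem{grunbaum} B. Gr\"unbaum, \emph{Projection constants}, Trans. Amer. Math. Soc. \textbf{95} (1960), 451--465.

\bibitem{kms} D. Karger, R. Motwani, M. Sudan, \emph{Approximate graph coloring by semidefinite programming}, J. ACM \textbf{45} (1998), 246--265.

\bibitem{kobos} T. Kobos, \emph{Spaces with the maximal projection constant revisited}, arXiv:2505.24526.

\bibitem{kt1} H. K\"onig, N. Tomczak-Jaegermann, \emph{Norms of minimal projections}, J. Funct. Anal. \textbf{119} (1994), 253--280.

\bibitem{kt2} H. K\"onig, N. Tomczak-Jaegermann, \emph{Spaces with maximal projection constants}, Studia Math. \textbf{159} (2003), 357--372.

\bibitem{kmmp} H. Kumar, B. Mohar, S. A. Mojallal, S. Pragada, \emph{Stability of maximal relative projection constants}, arXiv:2609.03200.

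\bibitem{ls} P. W. H. Lemmens, J. J. Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem{ms} T. S. Motzkin, E. G. Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.

\bibitem{park} J. Park, \emph{Finite-rank rigidity and Nash-curve discreteness for correlation potentials}, arXiv:2610.40475.

\bibitem{sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{tomczak} N. Tomczak-Jaegermann, \emph{Banach--Mazur Distances and Finite-Dimensional Operator Ideals}, Longman, Harlow, 1989.

\bibitem{varadarajan} B. Varadarajan, \emph{Exact Weyl--Heisenberg SICs from ghost-guided algebraic reconstruction}, arXiv:2612.04533.

\bibitem{wojtaszczyk} P. Wojtaszczyk, \emph{Banach Spaces for Analysts}, Cambridge University Press, Cambridge, 1991.

\end{thebibliography}

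\end{document}
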